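\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{^{(1)}}
\newcommand{\two}{^{(2)}}
\newcommand{\du}{\delta u}
\newcommand{\dtau}{\delta\tau}
\newcommand{\dU}{\delta U}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Lipschitz dependence for the Oldroyd--B model]{A short proof of Lipschitz dependence for the Oldroyd--B model with fractional stress dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

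\begin{abstract}
Misio{\l}ek, Wu and Yu recently showed that small $H^s$ solutions of the inviscid Oldroyd--B model in $\R^d$, $d=2,3$, with stress diffusion $\eta(-\Delta)^\beta$, $\frac12\le\beta\le1$, depend on their data in a Lipschitz manner in $H^{s+1-2\beta}$, with a constant independent of time. We give a short proof of this theorem that uses no Lyapunov functional, no Kato--Ponce estimate and no Gronwall argument. After a Fourier transform in space and time, each of the two equations can be solved for the velocity on one side of the cone $|\omega|=|\xi|$, and the velocity dissipation follows from Plancherel's theorem. The ordinary energy identity then closes by absorption. The resulting Lipschitz constant tends to the optimal value $1$, instead of $\sqrt3$, as the data become small.
\end{abstract}

\maketitle

\section{Introduction}

Viscosity has a strong effect on the way an incompressible flow depends on its initial state. The small Navier--Stokes solutions of Fujita and Kato \cite{FujitaKato} are Lipschitz functions of their data on the whole time axis $t\ge0$ (see \cite[Chapter 5]{BCD}). For the Euler equations, uniform continuity in $H^s$ already fails on short time intervals \cite{HM}. We are concerned with a system in which an inviscid velocity is coupled to a diffusive stress, the Oldroyd--B model
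\begin{equation}\label{eq:OB}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla p=\nabla\cdot\tau,\qquad x\in\R^d,\ t>0,\\
\partial_t\tau+u\cdot\nabla\tau+\eta\Lambda^{2\beta}\tau+Q(\tau,\nabla u)=D(u),\\
\nabla\cdot u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the stress $\tau$, which takes values in the symmetric matrices. We have put $\Lambda=(-\Delta)^{1/2}$ and
\[
Q(\tau,\nabla u)=\tau W(u)-W(u)\tau-b\bigl(D(u)\tau+\tau D(u)\bigr),\qquad b\in[-1,1],
\]
with $D(u)=\frac12(\nabla u+\nabla u^\top)$ and $W(u)=\frac12(\nabla u-\nabla u^\top)$.

Constantin, Wu, Zhao and Zhu \cite{CWZZ} noticed that the linearization of \eqref{eq:OB} reduces to damped wave equations, so that the velocity inherits part of the stress dissipation. They captured this effect by adding a small multiple of $(u,\nabla\cdot\tau)_{H^{s-\beta}}$ to the energy, and obtained the global solutions studied here.

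\begin{proposition}[{\cite[Theorem 1.1 and its proof]{CWZZ}}]\label{prop:exist}
Let $d\in\{2,3\}$, $s>1+\frac d2$, $\eta>0$ and $\frac12\le\beta\le1$. There are constants $\varepsilon_*>0$ and $C_*\ge1$, determined by these parameters, for which the following holds. If $u_0$ is divergence-free, $\tau_0$ is symmetric and $\|u_0\|_{H^s}+\|\tau_0\|_{H^s}\le\varepsilon\le\varepsilon_*$, then \eqref{eq:OB} has a unique global solution $(u,\tau)\in C([0,\infty);H^s)$, and it satisfies
\begin{equation}\label{eq:apriori}
\|(u,\tau)(t)\|_{H^s}^2+\int_0^t\bigl(\|\nabla u\|_{H^{s-\beta}}^2+\|\Lambda^\beta\tau\|_{H^s}^2\bigr)\,dt'\le C_*\varepsilon^2,\qquad t\ge0 .
\end{equation}
\end{proposition}

Differences of solutions have been estimated with the same kind of modified energy. This was done in \cite{CWZZ} to prove uniqueness, and by Lu, Liang and Yin \cite{LLY} in their well-posedness theory at lower regularity in three dimensions. Misio{\l}ek, Wu and Yu \cite{MWY} carried the method to the whole half-line and proved that the solution map is Lipschitz in $H^{s+1-2\beta}$, uniformly in time. Theirs is the only proof of this result that we know.

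\medskip
\noindent\textbf{Main result.}
We give a simpler proof of the main theorem of \cite{MWY}, in a slightly stronger form. The Sobolev norms are those of \cite{MWY}; see \eqref{eq:norm}.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, $s>1+\frac d2$, $\eta>0$, $\frac12\le\beta\le1$ and $r=s-(2\beta-1)$. There are $C_1>0$ and $\varepsilon_0\in(0,\varepsilon_*]$, which depend only on $d,s,\beta,\eta$ and satisfy $C_1\varepsilon_0\le1$, such that the following is true. Suppose that $(u^{(i)},\tau^{(i)})$, $i=1,2$, are solutions from Proposition~\ref{prop:exist} with $\|u_0^{(i)}\|_{H^s}+\|\tau_0^{(i)}\|_{H^s}\le\varepsilon\le\varepsilon_0$. Then their difference $(\du,\dtau)$, with initial value $(\du_0,\dtau_0)$, satisfies
\begin{equation}\label{eq:lip}
\sup_{t\ge0}\|(\du,\dtau)(t)\|_{H^r}\le\sqrt{1+C_1\varepsilon}\;\|(\du_0,\dtau_0)\|_{H^r}
\end{equation}
and
\begin{equation}\label{eq:lip-diss}
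\int_0^\infty\bigl(\|\nabla\du\|_{H^{r-\beta}}^2+\|\Lambda^\beta\dtau\|_{H^r}^2\bigr)\,dt\le C_1\|(\du_0,\dtau_0)\|_{H^r}^2 .
\end{equation}
\end{theorem}

As in \cite{MWY}, H\"older continuity below $H^s$ follows by interpolation.

\begin{corollary}\label{cor:holder}
In the setting of Theorem~\ref{thm:main}, let $0\le\theta\le1$ and $s'=(1-\theta)r+\theta s$. Then
\[
\sup_{t\ge0}\|(\du,\dtau)(t)\|_{H^{s'}}\le\bigl(2\sqrt{C_*}\,\varepsilon\bigr)^\theta\Bigl(\sqrt{1+C_1\varepsilon}\;\|(\du_0,\dtau_0)\|_{H^r}\Bigr)^{1-\theta}.
\]
\end{corollary}

\medskip
\noindent\textbf{Remarks on Theorem~\ref{thm:main}.}

\smallskip
\noindent\emph{(a) The constants.}
In \cite{MWY} the constants in \eqref{eq:lip} and \eqref{eq:lip-diss} are $\sqrt3\,e^{C_1\varepsilon^2}$ and $C_1e^{C_1\varepsilon^2}$. Since $\sqrt{1+C_1\varepsilon}\le\sqrt2$, Theorem~\ref{thm:main} contains that statement in full. Our Lipschitz constant tends to $1$ as $\varepsilon\to0$, and the time $t=0$ shows that no smaller limit is possible.

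\smallskip
\noindent\emph{(b) What is quoted.}
Proposition~\ref{prop:exist} defines the solutions to which the theorem refers. We use only their continuity in time and the bound \eqref{eq:apriori}, for each solution separately. The other inputs are Plancherel's theorem, the inequalities of H\"older and Young, and the Sobolev embedding $\dot H^{d/4}\subset L^4$.

\medskip
\noindent\textbf{Outline of the proof.}
The argument of \cite{MWY} differentiates a Lyapunov functional with a cross term and a small parameter. It produces thirteen terms, four of which are split further. These are estimated using the Kato--Ponce inequality \cite{KatoPonce} with auxiliary Lebesgue exponents, product laws and interpolation, and are then arranged in three groups so that Gronwall's lemma applies with an integrable coefficient. Two observations allow us to avoid most of this.

The first is that the dissipation of $\du$ needs no cross term. Let $\omega$ and $\xi$ be the frequencies dual to $t$ and $x$. The velocity equation gives $\partial_t\du$, which dominates $\nabla\du$ where $|\omega|\ge|\xi|$. The stress equation gives $D(\du)$ in terms of $\partial_t\dtau$, which is dominated by $\nabla\dtau$ where $|\omega|\le|\xi|$. In both regions $\nabla\du$ is therefore controlled by the data, the stress dissipation and the nonlinearity, and the nonlinearity enters through a single norm.

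The second is that, in the ordinary $H^r$ energy identity, the transport term $u\one\cdot\nabla\du$ has the same Fourier majorant as a stretching term $\du\cdot\nabla u\one$. One product estimate thus handles both. No cancellation is needed among the nonlinear terms of the stress equation. Three integrals remain, and each is at most $C\varepsilon$ times the quantity being estimated.

Several ingredients come from earlier work. Turning bounds at a fixed time frequency into $L^2$ bounds in time is a classical device in smoothing and control theory \cite{Kato66,BZ}. Estimating a transport term on the Fourier side is also classical; see for instance \cite{MP}. The use of $L^4$ for the terms of order zero and the transfer of $\beta$ derivatives to the stress appear in \cite{CWZZ,MWY}. The distribution of derivatives in the stretching term, which determines $r$, is that of \cite{MWY}.

\medskip
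\noindent\textbf{Organization of the paper.}
Section~\ref{sect:prelim} fixes the notation and proves three inequalities at fixed time. The theorem and its corollary are proved in Section~\ref{sect:proof}.

\section{Preliminaries}\label{sect:prelim}

The parameters $d,s,\beta,\eta,r$ are as in Theorem~\ref{thm:main}, and the constants implied by $\lesssim$ depend on nothing else. We set $\sigma=r-\beta$. Then
\begin{equation}\label{eq:indices}
\begin{gathered}
r>\tfrac d2\ge1,\qquad 0<\sigma\le s-\beta\le r\le s,\qquad 2\sigma+1\le 2r,\\
r+\beta=s+1-\beta,\qquad 2r=(s-\beta)+(\sigma+1).
\end{gathered}
\end{equation}
Functions of $x$ have real components, $\hat f$ is the unitary Fourier transform in $x$, and $\bbP$ is the Leray projection. For $\rho\ge0$ we use the norm
\begin{equation}\label{eq:norm}
\|f\|_{H^\rho}^2=\|f\|_{L^2}^2+\|\Lambda^\rho f\|_{L^2}^2=\int(1+|\xi|^{2\rho})|\hat f(\xi)|^2\,d\xi ,
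\end{equation}
where $|\cdot|$ is the Euclidean norm over all components. We abbreviate $L^q(0,\infty;X)$ to $L^q_tX$. If $\rho\ge1$, the numbers $1$, $\rho+1-\beta$ and $2\beta$ lie in $[\beta,\rho+\beta]$. A comparison of Fourier weights therefore gives
\begin{equation}\label{eq:weights}
\|\nabla f\|_{H^{\rho-\beta}}+\|\Lambda^{2\beta}f\|_{H^{\rho-\beta}}\lesssim\|\Lambda^\beta f\|_{H^\rho},\qquad \rho\in\{r,s\}.
\end{equation}
For $f\in H^\sigma$ and $g\in H^{r+\beta}$, the expression $(f,\Lambda^{2r}g)_{L^2}$ means $(\Lambda^\sigma f,\Lambda^{r+\beta}g)_{L^2}$.

The first two inequalities below are standard. We include their short proofs.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item $\|f\|_{L^4}^2\lesssim\|f\|_{H^r}\|\nabla f\|_{L^2}$.
\item $\|fg\|_{H^\mu}\lesssim\|f\|_{H^r}\|g\|_{H^\mu}$ for $0\le\mu\le r$.
\item If $v,w\in H^{r+\beta}$ are vector fields and $\nabla\cdot v=0$, then
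\[
|(w\cdot\nabla v,\Lambda^{2r}w)_{L^2}|+|(v\cdot\nabla w,\Lambda^{2r}w)_{L^2}|
\lesssim\|\nabla v\|_{H^{s-\beta}}\|w\|_{H^r}\|\nabla w\|_{H^\sigma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Sobolev and Cauchy--Schwarz inequalities,
\[
\|f\|_{L^4}^2\lesssim\|\Lambda^{d/4}f\|_{L^2}^2\le\|\Lambda^{\frac d2-1}f\|_{L^2}\|\nabla f\|_{L^2},
\]
and $0\le\frac d2-1\le r$.

(ii) With $\jb\xi=1+|\xi|$ we have
\[
\jb\xi^\mu\le\jb\zeta^\mu\Bigl(1+\frac{\jb{\xi-\zeta}}{\jb\zeta}\Bigr)^r\lesssim\jb\zeta^\mu+\jb{\xi-\zeta}^r\jb\zeta^{\mu-r}.
\]
Young's convolution inequality gives
\[
\|fg\|_{H^\mu}\lesssim\|\hat f\|_{L^1}\|g\|_{H^\mu}+\|f\|_{H^r}\|\jb\cdot^{\mu-r}\hat g\|_{L^1}.
\]
Since $\jb\cdot^{-r}\in L^2$, the two $L^1$ norms are $\lesssim\|f\|_{H^r}$ and $\lesssim\|g\|_{H^\mu}$ respectively.

(iii) By (ii) with $\mu=\sigma$, both sides are continuous in $v,w\in H^{r+\beta}$. We may thus truncate in frequency and assume that $\hat v$ and $\hat w$ have compact support. By Plancherel's theorem, the first term is at most a constant times
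\[
I:=\iint|\xi|^{2r}\,|\xi-\zeta|\,|\hat v(\xi-\zeta)|\,|\hat w(\zeta)|\,|\hat w(\xi)|\,d\zeta\,d\xi .
\]
The same is true of the second term. Indeed, $v\cdot\nabla$ is skew-symmetric, so
\begin{align*}
2(v\cdot\nabla w,\Lambda^{2r}w)_{L^2}
&=(v\cdot\nabla w,\Lambda^{2r}w)_{L^2}-(v\cdot\nabla\Lambda^{2r}w,w)_{L^2}\\
&=(2\pi)^{-\frac d2}\iint\bigl(|\xi|^{2r}-|\zeta|^{2r}\bigr)\bigl(i\zeta\cdot\hat v(\xi-\zeta)\bigr)\,\hat w(\zeta)\cdot\overline{\hat w(\xi)}\,d\zeta\,d\xi .
\end{align*}
The mean value theorem gives
\[
|\zeta|\,\bigl||\xi|^{2r}-|\zeta|^{2r}\bigr|\le2r\,|\xi-\zeta|\,\bigl(|\xi|^{2r}+|\zeta|^{2r}\bigr).
\]
As $|\hat v|$ is even, exchanging $\xi$ and $\zeta$ shows that the two summands contribute the same multiple of $I$.

To bound $I$, define scalar functions by $\hat f=|\hat w|$ and $\hat g=|\xi||\hat v|$. The last identity in \eqref{eq:indices} and (ii) with $\mu=s-\beta$ yield
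\[
I=(2\pi)^{\frac d2}\bigl(\Lambda^{s-\beta}(fg),\Lambda^{\sigma+1}f\bigr)_{L^2}
\lesssim\|w\|_{H^r}\|\nabla v\|_{H^{s-\beta}}\|\nabla w\|_{H^\sigma}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Write $U^{(i)}=(u^{(i)},\tau^{(i)})$, $\dU=U\one-U\two$ and $\dU_0=\dU(0)$, and assume $\varepsilon\le\min\{\varepsilon_*,1\}$. By \eqref{eq:apriori} and \eqref{eq:weights},
\begin{equation}\label{eq:ref}
\|U^{(i)}\|_{L^\infty_tH^s}+\|\nabla U^{(i)}\|_{L^2_tH^{s-\beta}}\lesssim\varepsilon,\qquad i=1,2.
\end{equation}
We shall estimate the two numbers
\[
A:=\sup_{t\ge0}\Bigl(\|\dU(t)\|_{H^r}^2+2\eta\int_0^t\|\Lambda^\beta\dtau\|_{H^r}^2\,dt'\Bigr)^{\frac12},
\qquad Y:=\|\nabla\dU\|_{L^2_tH^\sigma}.
\]
Both are finite, by \eqref{eq:apriori} and \eqref{eq:ref}.

\subsection{The difference system and the energy identity}
Subtracting the equations for the two solutions and eliminating the pressure, we get
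\begin{equation}\label{eq:diff}
\partial_t\du=\bbP(\nabla\cdot\dtau-N_u),\qquad
D(\du)=\partial_t\dtau+\eta\Lambda^{2\beta}\dtau+N_\tau,
\end{equation}
where
\begin{align*}
N_u&=u\one\cdot\nabla\du+\du\cdot\nabla u\two,\\
N_\tau&=u\one\cdot\nabla\dtau+\du\cdot\nabla\tau\two+Q(\tau\one,\nabla\du)+Q(\dtau,\nabla u\two).
\end{align*}
Each component of $N=(N_u,N_\tau)$ is a linear combination of entries of $U\one\otimes\nabla\dU$ and $\dU\otimes\nabla U\two$. Hence Lemma~\ref{lem:tools}(ii) and \eqref{eq:ref} give
\begin{equation}\label{eq:N}
\|N\|_{L^2_tH^\sigma}\lesssim\|U\one\|_{L^\infty_tH^r}\,Y+A\,\|\nabla U\two\|_{L^2_tH^\sigma}\lesssim\varepsilon(A+Y).
\end{equation}

In particular $\partial_t\dU\in L^2_tL^2$, by \eqref{eq:diff} and \eqref{eq:weights}. We also have $\nabla\dU\in L^2_tL^2$. By Fubini's theorem, for almost every $\xi$ the function $\widehat{\dU}(\xi,\cdot)$ belongs to $H^1(0,\infty)$, has initial value $\widehat{\dU_0}(\xi)$, and solves the ordinary differential equations obtained from \eqref{eq:diff}. Because $\dtau$ is symmetric and $\xi\cdot\widehat{\du}=0$, the linear coupling terms cancel in the energy balance:
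\[
\partial_t|\widehat{\dU}|^2+2\eta|\xi|^{2\beta}|\widehat{\dtau}|^2=-2\operatorname{Re}\bigl(\widehat N\cdot\overline{\widehat{\dU}}\bigr).
\]
Multiply by $1+|\xi|^{2r}$ and integrate over $\R^d\times(0,t)$. The integral on the right converges absolutely, since $N\in L^2_tH^{r-\beta}$ and, by \eqref{eq:ref}, $\dU\in L^2(0,t;H^{r+\beta})$. Taking the supremum over $t$, we find
\begin{equation}\label{eq:energy}
A^2\le\|\dU_0\|_{H^r}^2+2(J_1+J_2+J_3),
\end{equation}
where
\begin{gather*}
J_1=\int_0^\infty|(N,\dU)_{L^2}|\,dt,\qquad
J_2=\int_0^\infty|(N_\tau,\Lambda^{2r}\dtau)_{L^2}|\,dt,\\
J_3=\int_0^\infty|(N_u,\Lambda^{2r}\du)_{L^2}|\,dt .
\end{gather*}

\subsection{The velocity dissipation}
We show that $Y\lesssim A$. Let
\[
\widetilde f(\xi,\omega)=\int_0^\infty e^{-i\omega t}\hat f(\xi,t)\,dt,\qquad\omega\in\R,
\]
understood for almost every $\xi$ as the Fourier transform of an $L^2$ function of $t$. Since $\widehat{\dU}(\xi,\cdot)\in H^1(0,\infty)$, the transform of $\partial_t\dU$ is $i\omega\widetilde{\dU}-\widehat{\dU_0}$. Since $\xi\cdot\widetilde{\du}=0$, the transform of $D(\du)$ has modulus $|\xi||\widetilde{\du}|/\sqrt2$. The two equations in \eqref{eq:diff} thus imply, almost everywhere,
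\begin{align*}
|\omega|\,|\widetilde{\du}|&\le|\widehat{\dU_0}|+|\xi|\,|\widetilde{\dtau}|+|\widetilde N|,\\
\tfrac1{\sqrt2}|\xi|\,|\widetilde{\du}|&\le|\widehat{\dU_0}|+\bigl(|\omega|+\eta|\xi|^{2\beta}\bigr)|\widetilde{\dtau}|+|\widetilde N|.
\end{align*}
Where $|\omega|>|\xi|$, multiply the first inequality by $|\xi|/|\omega|$. Where $|\omega|\le|\xi|$, use the second. After adding $|\xi||\widetilde{\dtau}|$ to both sides, we obtain in either case
\[
|\xi|\,|\widetilde{\dU}|\lesssim\min\Bigl\{1,\frac{|\xi|}{|\omega|}\Bigr\}|\widehat{\dU_0}|+\bigl(|\xi|+|\xi|^{2\beta}\bigr)|\widetilde{\dtau}|+|\widetilde N| .
\]
Now take the $L^2$ norm for the measure $(1+|\xi|^{2\sigma})\,d\omega\,d\xi$. For the first term on the right, the inequality $2\sigma+1\le2r$ gives
\[
(1+|\xi|^{2\sigma})\int_\R\min\Bigl\{1,\frac{|\xi|}{|\omega|}\Bigr\}^2d\omega=4|\xi|\,(1+|\xi|^{2\sigma})\lesssim1+|\xi|^{2r}.
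\]
For the others we use Plancherel's theorem and \eqref{eq:weights}. The result is
\[
Y\lesssim\|\dU_0\|_{H^r}+\|\Lambda^\beta\dtau\|_{L^2_tH^r}+\|N\|_{L^2_tH^\sigma}.
\]
By \eqref{eq:N}, it follows that $Y\le C_2(A+\varepsilon Y)$ with $C_2=C_2(d,s,\beta,\eta)\ge1$. From now on let $\varepsilon\le1/(2C_2)$. Then
\begin{equation}\label{eq:Y}
Y\le2C_2A .
\end{equation}

\subsection{Estimates of the nonlinear terms}
Each $J_i$ is $\lesssim\varepsilon A^2$, as we now check.

\smallskip\noindent\emph{The term $J_1$.}
Integrating the square of the inequality in Lemma~\ref{lem:tools}(i) in time shows that $\|f\|_{L^4_tL^4}^2\lesssim\|f\|_{L^\infty_tH^r}\|\nabla f\|_{L^2_tL^2}$. By \eqref{eq:ref} and \eqref{eq:Y}, we have $\|U\one\|_{L^4_tL^4}\lesssim\varepsilon$ and $\|\dU\|_{L^4_tL^4}\lesssim A$. H\"older's inequality in space and time, with exponents $4,2,4$, gives
\[
J_1\lesssim\int_0^\infty\!\!\int_{\R^d}\bigl(|U\one||\nabla\dU|+|\dU||\nabla U\two|\bigr)|\dU|\,dx\,dt\lesssim\varepsilon A^2 .
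\]

\smallskip\noindent\emph{The term $J_2$.}
By \eqref{eq:N} and \eqref{eq:Y},
\[
J_2\le\|N\|_{L^2_tH^\sigma}\|\Lambda^{r+\beta}\dtau\|_{L^2_tL^2}\lesssim\varepsilon A^2 .
\]

\smallskip\noindent\emph{The term $J_3$.}
Apply Lemma~\ref{lem:tools}(iii) with $w=\du$ and $v=u\one,u\two$. By \eqref{eq:ref} and \eqref{eq:Y},
\[
J_3\lesssim\sum_{i=1}^2\|\nabla u^{(i)}\|_{L^2_tH^{s-\beta}}\,A\,Y\lesssim\varepsilon A^2 .
\]

\subsection{Absorption and choice of the constants}
Inserting these bounds in \eqref{eq:energy}, we arrive at
\[
A^2\le\|\dU_0\|_{H^r}^2+C_3\,\varepsilon A^2,\qquad C_3=C_3(d,s,\beta,\eta).
\]
Set
\[
C_1=\max\{2C_3,\ 8C_2^2+\eta^{-1}\},\qquad\varepsilon_0=\min\{\varepsilon_*,\ 1/C_1\}.
\]
Every $\varepsilon\le\varepsilon_0$ meets the earlier smallness requirements and satisfies $C_3\varepsilon\le\frac12$. As $A$ is finite,
\[
A^2\le\frac{\|\dU_0\|_{H^r}^2}{1-C_3\varepsilon}\le(1+C_1\varepsilon)\|\dU_0\|_{H^r}^2\le2\|\dU_0\|_{H^r}^2 ,
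\]
which proves \eqref{eq:lip}. By \eqref{eq:Y}, the left side of \eqref{eq:lip-diss} is at most
\[
Y^2+\frac{A^2}{2\eta}\le\Bigl(4C_2^2+\frac1{2\eta}\Bigr)A^2\le C_1\|\dU_0\|_{H^r}^2 .
\]
Theorem~\ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
H\"older's inequality gives $1+|\xi|^{2s'}\le(1+|\xi|^{2r})^{1-\theta}(1+|\xi|^{2s})^\theta$, and then $\|\dU\|_{H^{s'}}\le\|\dU\|_{H^r}^{1-\theta}\|\dU\|_{H^s}^\theta$. The first factor is controlled by \eqref{eq:lip}, and $\|\dU\|_{H^s}\le2\sqrt{C_*}\,\varepsilon$ by \eqref{eq:apriori}.
\end{proof}

\begin{remark}[Scope of the argument]
The assumptions on $d$ and $s$ were used only through $d\ge2$, $r>\frac d2$ and Proposition~\ref{prop:exist}. The estimates \eqref{eq:lip} and \eqref{eq:lip-diss} therefore hold for every $d\ge2$ and $s>\frac d2+2\beta-1$, for any two solutions in $C([0,\infty);H^s)$ that obey \eqref{eq:apriori} with a fixed $C_*$ and sufficiently small $\varepsilon$. The constants then depend on $C_*$ as well. We do not address the existence of such solutions here.
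\end{remark}

\end{document}
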